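\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\GeV{\,\mbox{GeV}}
\newcommand\fm{\,\mbox{fm}}
\newcommand\cD{{\cal D}}
\newcommand\cL{{\cal L}}

\begin{document}
\title{\bf Production Length of Leading Hadrons:\\ Shrinking or Growing?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whether a leading hadron is suppressed in matter by absorption or by energy
loss depends on the time $t_p$ at which its color is neutralized. The gluon
bremsstrahlung model for this time has so far been evaluated with the mean
vacuum energy loss. That suggested $t_p\propto\nu/Q^2$, and hence a
production length which contracts with $p_T$. We solve the model exactly,
summing any number of gluons with energy conserved in every event. The
solution obeys the DGLAP equation at fixed $t_p$ and leads to a sum rule.
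At large $z$ the mean production time equals a soft constant times
$\nu\int_z^1dz'D(z')/[zD(z)]$, where $D$ is the vacuum fragmentation
function. The sum rule is exact for leading logarithms, and we bound its
corrections from both sides to all orders in the coupling. For Berger's
mechanism at $z=0.7$ and $\alpha_s\le0.4$ the two bounds differ by less than
a factor of two from HERMES energies up to $1$~TeV. The production length
therefore grows almost linearly with $p_T$. We also bound the suppression
that absorption can cause, for any pre-hadron cross section.
\end{abstract}

\section{Introduction}

A quark of energy $\nu$, knocked out in a reaction with hard scale $Q^2$,
radiates gluons until it picks up an antiquark and becomes a colorless
pre-hadron. The time $t_p$ which this takes, or the equal length $l_p$,
decides whether the surrounding matter acts mostly on a quark or on a dipole.

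Kopeliovich, Nemchik, Predazzi and Hayashigaki \cite{knph}, following
\cite{knp}, calculated the distribution of $t_p$ in a perturbative model.
They attributed the suppression seen in deep-inelastic scattering (DIS) on
nuclei mainly to absorption of the pre-hadron. They also argued that
\begin{equation}
l_p\propto\nu/Q^2\quad\mbox{in DIS},\qquad\qquad
l_p\propto1/p_T\quad\mbox{at high $p_T$}.
\label{old}
\end{equation}
The model was later rebuilt \cite{lag} on Berger's fragmentation mechanism
\cite{berger}, and in this form it was compared in detail with HERMES data
\cite{gk}. A production length which does not rise with $p_T$ is the basis
of the absorption scenario for jet quenching \cite{knps}.

Energy loss calculations \cite{ww,brick,kv} let the quark hadronize outside
the medium. They rely on Lorentz dilation of the hadronization time
\cite{basics}, and simulations of parton showers indeed find long lifetimes
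\cite{cmq}. The objection raised in \cite{knph,knps} is that a jet with a
leading hadron is not a typical jet. Its quark cannot afford to radiate for
long. To settle this point one has to calculate the time development of just
these rare jets.

\subsection{What does the mean energy loss miss?}

A hadron carrying the fraction $z$ of the jet energy leaves only $(1-z)\nu$
for radiation. In \cite{knph,lag,gk,knps} this limit is imposed on each gluon
separately. The total energy of the allowed gluons is then replaced by its
mean value $\Delta E(t)$, and production must end before $\Delta E(t)$
reaches $(1-z)\nu$.

A convolution over the energy of the quark was written down in \cite{lag},
but it was evaluated in the same approximation. The possible importance of
fluctuations was mentioned in \cite{kns}. For heavy mesons $l_p$ has been
extracted from the measured fragmentation function \cite{heavy}, which is
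the earlier work closest in aim to ours. There the mean loss supplies a
one-to-one map between $z$ and $l_p$, and $l_p$ again shrinks with $p_T$.

For medium-induced radiation it is well known that a mean loss is misleading
when rare events are selected, and that one should sum over independent
emissions instead \cite{bdms}. We apply this idea to the time development of
vacuum radiation.

\subsection{What do we find?}

We keep the probabilistic framework of \cite{knph} and remove the averaging.
This answers three questions.\\[0.15cm]
--~{\it What controls the production time?}\\
Its dependence on $\nu$, $z$ and $Q^2$ is fixed by the vacuum fragmentation
function, through the two-sided sum rule (\ref{main}). This is our main
result. It requires neither a mean loss nor a map between $z$ and
$l_p$.\\[0.15cm]
--~{\it Does the production length contract with $p_T$?}\\
It grows. Explicit lower bounds are given in Eq.~(\ref{lower}) for fixed
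$z$, and in Eq.~(\ref{incl}) for an inclusive spectrum.\\[0.15cm]
--~{\it How much can absorption contribute?}\\
Its effect is bounded by a power of $L/\nu$, where $L$ is the size of the
medium, even for a completely opaque medium. See Eqs.~(\ref{eps}) and
(\ref{abs}).

\section{Lessons from the mean energy loss}\label{mean}

Let us first see where (\ref{old}) comes from. Take a fixed coupling,
$\gamma=4\alpha_s/3\pi$, and gluons with transverse momenta
$\lambda^2<k^2<Q^2$. Between the times $t_1=2\nu(1-z)/Q^2$ and
$t_2=t_1Q^2/\lambda^2$ the mean loss is \cite{knph}
\begin{equation}
\Delta E(t)=\gamma\nu(1-z)\Bigl[1+\ln\frac{t}{t_1}\Bigr]
-\frac{\gamma\lambda^2t}{2}\ \ge\ \gamma\nu(1-z)\ln\frac{t}{t_1}\,.
\end{equation}
If $\eta=\gamma\ln(Q^2/\lambda^2)$ exceeds one, the available energy is used
up before $t_2$. All pre-hadrons must then be made at
\begin{equation}
t_p\le t_*=\frac{2\nu(1-z)}{Q^2}\,e^{1/\gamma}.
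\label{ceiling}
\end{equation}

This result has an unacceptable consequence. The rate of the neutralization
step per unit $t/\nu$ is bounded (Sec.~\ref{last}). So (\ref{ceiling}) makes
the whole fragmentation function fall at least as $1/Q^2$, like a higher
twist.

The trouble lies in the averaging. Given that no single soft gluon takes
more than $(1-z)\nu$, the probability that their sum also stays below this
limit is $e^{-\gamma_E\eta}/\Gamma(1+\eta)$. This is the standard factor of
soft emission \cite{yfs}, with $\gamma_E$ the Euler constant. It equals
$0.56$ at $\eta=1$ and $0.16$ at $\eta=2$, whereas the mean loss sets it to
zero for all $\eta>1$. The events dropped in this way are the ones which
produce most of the leading hadrons.

\section{Fluctuating energy loss in vacuum}

\subsection{Gluon radiation}

Gluons are emitted independently with the spectrum
\begin{equation}
dn=\gamma(k^2)\,p(\alpha)\,d\alpha\,\frac{dk^2}{k^2},\qquad
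p(\alpha)=\frac{1+(1-\alpha)^2}{2\alpha},\qquad \lambda^2<k^2<Q^2 .
\end{equation}
The coupling may run in any way, provided that $0\le\gamma(k^2)\le\gamma_0$.
For numerical examples we take $\alpha_s\le0.4$ and $\lambda=0.7\GeV$ from
\cite{gk}, so that $\gamma_0=0.170$.

A gluon appears at the time $\xi t_c$, where
$t_c=2\nu\alpha(1-\alpha)/k^2$ is its coherence time. One may put $\xi=1$
(sharp emission times), or draw $\xi$ for each gluon with the density
$e^{-\xi}$, as in \cite{knph}. We measure time by the boost invariant
variable $\tau=t/2\nu$. The spectrum emitted before $\tau$ is
$\eta_\tau(\alpha)p(\alpha)d\alpha$, with
\begin{equation}
\eta_\tau(\alpha)=\Bigl\la\int_{\lambda^2}^{Q^2}\frac{dk^2}{k^2}\,
\gamma(k^2)\,\Theta\Bigl(k^2-\frac{\xi\alpha(1-\alpha)}{\tau}\Bigr)
\Bigr\ra_\xi .
\end{equation}
The logarithmic derivative in $\tau$ picks out the coupling at the edge of
the step function. Therefore
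\begin{equation}
0\le\eta_\tau(\alpha)\le\eta\equiv\int_{\lambda^2}^{Q^2}\frac{dk^2}{k^2}\,
\gamma(k^2),\qquad\qquad
0\le\tau\partial_\tau\eta_\tau(\alpha)\le\gamma_0 .
\label{two}
\end{equation}
All our bounds follow from these two properties. They remain true if $\eta$
or $\gamma_0$ is replaced by a larger number.

Each emission multiplies the quark energy by $1-\alpha$. At time $\tau$ the
energy is $\nu e^{-X(\tau)}$, where
\begin{equation}
X(\tau)=\sum_{\tau_i\le\tau}u_i\,,\qquad u=-\ln(1-\alpha).
\end{equation}
The hadron can be produced only if $X(\tau)\le Y\equiv\ln(1/z)$.

\subsection{Color neutralization}\label{last}

Let $K(y,\tau)\,dy\,d\tau$ be the probability that the pre-hadron is made
during $d\tau$ and takes the fraction $\zeta=e^{-y}$ of the current quark
energy. We set $K=0$ for $y<0$. For any such function we denote the average
over the radiation by a hat,
\begin{equation}
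\hat K(Y,\tau)=\bigl\la K\bigl(Y-X(\tau),\tau\bigr)\bigr\ra .
\label{hat}
\end{equation}
The production time distribution $W$ and the fragmentation function
$D=\int dt\,W$ are then
\begin{equation}
2\nu z\,W(t,z)=\hat K(Y,\tau),\qquad
zD(z)\equiv\cD(Y)=\int_0^\infty d\tau\,\hat K(Y,\tau).
\label{W}
\end{equation}
As in \cite{knph}, $D$ refers to the hadron which contains the original
quark. No separate Sudakov factor is needed, because (\ref{hat}) already
rejects every event that has lost too much energy.

For leading hadrons $y$ is small, and the kernels in use take the end-point
form
\begin{equation}
K(y,\tau)=y^a f(\tau/y),\qquad a\ge0 .
\label{scal}
\end{equation}
Here $f(s)\ge0$ is bounded and piecewise continuous, and it falls at least
exponentially. Its normalization plays no role.

In \cite{knph} the last gluon has $\alpha\simeq2y$. Its spectrum gives the
factor $dy\,dk^2/(yk^2)$, and its decay law gives
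$(k^2/2y)e^{-\tau k^2/2y}d\tau$. The squared hadron wave function is
proportional to $y^2e^{-k^2/k_0^2}$, with $k_0$ fixed by the hadron radius.
The product has the form (\ref{scal}) with
\begin{equation}
a=0,\qquad f(s)=\int_{\lambda^2}^{Q^2}dk^2\,e^{-k^2/k_0^2-sk^2/2}.
\end{equation}

Berger's mechanism has the weight $(1-\zeta)^2d\zeta\,dk^2/k^4$, which we
integrate over all $k^2>\lambda^2$. We take the time
$t=4\nu\zeta(1-\zeta)/k^2$, which agrees at the end point with that of
\cite{gk}. Then
\begin{equation}
K=\tfrac12(1-\zeta)\,\Theta\bigl(2\zeta(1-\zeta)-\lambda^2\tau\bigr),
\label{berger}
\end{equation}
whose end-point form is $a=1$, $f(s)=\Theta(2/\lambda^2-s)$.

A string of tension $\kappa$ shifts $y$ to $y-2\kappa\tau$. This preserves
the form (\ref{scal}), with $f$ replaced by
$(1-2\kappa s)^af\bigl(s/(1-2\kappa s)\bigr)$ for $2\kappa s<1$ and by zero
otherwise.

\subsection{Exact solution and $Q^2$ evolution}

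Summing the Poisson series over the number of gluons we get
\begin{equation}
M_N(\tau)\equiv\bigl\la e^{-(N-1)X(\tau)}\bigr\ra=
\exp\Bigl\{-\int_0^1d\alpha\,p(\alpha)\,\eta_\tau(\alpha)
\bigl[1-(1-\alpha)^{N-1}\bigr]\Bigr\}.
\label{M}
\end{equation}
Since (\ref{hat}) is a convolution, the moments of $W$ are, for any kernel,
\begin{equation}
2\nu\int_0^1dz\,z^{N-1}W(t,z)=K_N(\tau)M_N(\tau),\qquad
K_N(\tau)=\int_0^\infty dy\,e^{-(N-1)y}K(y,\tau).
\label{mom}
\end{equation}

Take sharp emission times. A gluon with $k^2=Q^2$ then appears no later than
$\tau=1/4Q^2$. At all later times
$\partial\eta_\tau/\partial\ln Q^2=\gamma(Q^2)$, so that
\begin{equation}
\frac{\partial\ln M_N(\tau)}{\partial\ln Q^2}=-\gamma(Q^2)\,\Gamma_N,\qquad
\Gamma_N=\int_0^1d\alpha\,p(\alpha)\bigl[1-(1-\alpha)^{N-1}\bigr].
\label{dglap}
\end{equation}
Explicitly, $\Gamma_N=H_N-3/4-1/[2N(N+1)]$, where
$H_q=\int_0^1dv\,[1-(1-v)^q]/v$ is the harmonic number.

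Eq.~(\ref{dglap}) is the nonsinglet DGLAP equation \cite{dglap}. For a
$Q$-independent kernel it holds for $W$ at each fixed $t>\nu/2Q^2$. Raising
$Q^2$ lowers a given moment by the same factor at all these times, so the
hardest radiation gives early production no advantage.

The solution can also be written directly in $X$. Let $P_\tau$ be the
distribution of $X(\tau)$, so that $P_\infty$ is the usual DGLAP Green
function. The gluons still to be emitted have the spectrum
$m_\tau(du)=[\eta-\eta_\tau(\alpha)]p(\alpha)d\alpha$. For sharp times they
all have $u>\lambda^2\tau$, so their mean number $n_\tau$ is finite.
Expanding $M_N(\tau)/M_N(\infty)$ gives
\begin{equation}
P_\tau=e^{n_\tau}\sum_{j\ge0}\frac{(-1)^j}{j!}\;m_\tau^{*j}*P_\infty ,
\end{equation}
where the star denotes convolution. In the relevant range $X\le Y$ only the
terms with $j\le Y/\lambda^2\tau$ contribute, and the sum is finite.

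\subsection{How unlikely is a small energy loss?}\label{tools}

We need three estimates. The first concerns the probability $F_\tau(x)$ that
$X(\tau)\le x$. In the variable $u$ the emitted spectrum reads
$g_\tau(u)\,du/u$, where
\begin{equation}
g_\tau(u)=\eta_\tau(\alpha)\,\frac{u}{e^u-1}\,\frac{1+e^{-2u}}{2}\le\eta .
\end{equation}
Differentiating (\ref{M}) in $N$ and inverting the Laplace transform gives
an identity known for all sums of independent Poisson jumps \cite{steutel},
\begin{equation}
xF_\tau'(x)=\int_0^xg_\tau(x-x')\,dF_\tau(x')\ \le\ \eta F_\tau(x).
\end{equation}
Thus $F_\tau(x)/x^\eta$ does not increase with $x$, that is,
\begin{equation}
F_\tau(rx)\ge r^\eta F_\tau(x),\qquad0<r\le1 .
\label{F}
\end{equation}

The second estimate extends this to quantities integrated over time. Let
$I(y,\tau)$ vanish for $y<0$ and be nondecreasing in $y$. Suppose that it is
homogeneous of degree $d$, $I(ry,r\tau)=r^dI(y,\tau)$. Define
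\begin{equation}
G(Y)=\int_0^\infty\frac{d\tau}{\tau}\,\hat I(Y,\tau)=
\int_0^\infty\frac{d\tau}{\tau}\int d_yI(y,\tau)\,F_\tau(Y-y).
\end{equation}
In $G(rY)$ substitute $y\to ry$ and $\tau\to r\tau$. This produces the
factor $r^d$ and replaces $F_\tau(Y-y)$ by $F_{r\tau}(r(Y-y))$. The loss
only grows with time, so $F_{r\tau}\ge F_\tau$. With (\ref{F}) we obtain
\begin{equation}
G(rY)\ge r^{d+\eta}\,G(Y),\qquad 0<r\le1.
\label{G}
\end{equation}

The third estimate limits the speed at which radiation removes events. Let
$I$ vanish for $y<0$ and be nondecreasing in $y$, not necessarily
homogeneous. Adding the gluons emitted during $d\tau$ gives
\begin{align}
\tau\partial_\tau\hat I&=\widehat{\tau\partial_\tau I}-\cL,
\label{master}\\
\cL(Y,\tau)&=\int_0^1d\alpha\,p(\alpha)\,\tau\partial_\tau\eta_\tau(\alpha)
\bigl[\hat I(Y,\tau)-\hat I(Y-u,\tau)\bigr].\nonumber
\end{align}
(One may first impose a cut $\alpha>\alpha_{min}$, which makes the number of
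gluons finite. None of our bounds depends on it.) The bracket is
nonnegative, so by (\ref{two})
\begin{equation}
0\le\cL\le\gamma_0\int_0^1d\alpha\,p(\alpha)
\bigl[\hat I(Y,\tau)-\hat I(Y-u,\tau)\bigr].
\label{L}
\end{equation}
When (\ref{F}) or (\ref{G}) is inserted here with $r=1-u/Y$, one meets the
integral
\begin{equation}
\gamma_0\int_0^1d\alpha\,p(\alpha)\Bigl[1-\Bigl(1-\frac uY\Bigr)_+^q\Bigr]
\le\theta(q)\equiv
\gamma_0\Bigl[\ln\frac1{1-z}-\frac z2-\frac{z^2}4+H_q\Bigr],
\label{theta}
\end{equation}
where $x_+=\max(x,0)$. The first three terms are the integral of $p(\alpha)$
over $\alpha>1-z$. They give the Sudakov veto on single gluons. The last
term follows from $p(\alpha)d\alpha\le du/u$ at $u<Y$, and accounts for
gluons which are allowed one by one but not together.

In the soft approximation of \cite{knph} the losses are added and
$p(\alpha)=1/\alpha$. The same estimates then hold with $u=\alpha$, $Y=1-z$
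and $\cD=D$, if the terms $z/2$ and $z^2/4$ are dropped from (\ref{theta}).

\section{Production length from the fragmentation function}

\subsection{The sum rule}

Consider any kernel of the form (\ref{scal}), and define the soft constants
\begin{equation}
\bar s_\vartheta=\frac{\int_0^\infty ds\,s^{1-\vartheta}f(s)}
{\int_0^\infty ds\,s^{-\vartheta}f(s)},\qquad0\le\vartheta<1 .
\end{equation}
Let $\bar t_p=\int dt\,tW/\int dt\,W$ be the mean production time at given
$z$. We show that if $\theta\equiv\theta(a+2+\eta)<1$, then
\begin{equation}
\boxed{\ (a+2-\theta)\,\bar s_\theta\ \le\
\frac{\bar t_p}{2\nu}\;\frac{zD(z,Q^2)}{\int_z^1dz'\,D(z',Q^2)}
\ \le\ (a+2)\,\bar s_0\ }
\label{main}
\end{equation}
In the leading logarithmic limit, $\gamma_0\to0$ at fixed $\eta$, the
exponent $\theta$ vanishes and (\ref{main}) becomes an equality.

To derive it, put $\tilde K(y,\tau)=\int_0^ydy'K(y',\tau)$ and
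\begin{equation}
T(Y)=\int_0^\infty d\tau\,\tau\hat K=\frac{\bar t_p}{2\nu}\,\cD(Y),\qquad
C(Y)=\int_0^\infty d\tau\,\hat{\tilde K}=\int_z^1dz'D(z').
\end{equation}
We have to find the sign of $T-cC$ for
$c=(a+2-\vartheta)\bar s_\vartheta$, at $\vartheta=0$ and at
$\vartheta=\theta$. The integrand $\tau K-c\tilde K$ changes sign, so we
work with its primitive,
\begin{equation}
I(y,\tau)=\tau^\vartheta\int_\tau^\infty d\tau'\,\tau'^{-\vartheta}
\bigl[\tau'K(y,\tau')-c\tilde K(y,\tau')\bigr].
\label{I}
\end{equation}
In terms of $\varphi_j(s)=\int_s^\infty ds'\,s'^{\,j-\vartheta}f(s')$ it reads
\begin{equation}
\tau^{-\vartheta}I=y^{a+2-\vartheta}\varphi_1(\tau/y)
-c\int_0^ydy'\,y'^{\,a+1-\vartheta}\varphi_0(\tau/y').
\label{Iexpl}
\end{equation}

The function $I$ is homogeneous of degree $a+2$ and vanishes at $y=0$. It is
also nondecreasing in $y$. Indeed, with $s=\tau/y$,
\begin{equation}
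\partial_yI=\tau^\vartheta y^{a+1-\vartheta}\Bigl\{(a+2-\vartheta)
\bigl[\varphi_1(s)-\bar s_\vartheta\,\varphi_0(s)\bigr]
+s^{2-\vartheta}f(s)\Bigr\}.
\end{equation}
The square bracket is nonnegative, because the mean of $s'$ over the range
$s'>s$ cannot be smaller than its mean $\bar s_\vartheta$ over the whole
range.

Next, $c$ was chosen so that the right side of (\ref{Iexpl}) vanishes at
$\tau=0$. The integral in (\ref{I}) can therefore be replaced by minus the
integral from $0$ to $\tau$, which shows that $I=O(\tau)$ at small $\tau$.
At large $\tau$ it falls exponentially. Since $0\le\hat I\le I(Y,\tau)$, the
function $\hat I$ vanishes at both ends and $G(Y)$ is finite.

Differentiation of (\ref{I}) gives
$\tau(\tau K-c\tilde K)=\vartheta I-\tau\partial_\tau I$. We average this
over the radiation, use (\ref{master}), and integrate with $d\tau/\tau$. The
total derivative drops out, leaving the exact identity
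\begin{equation}
T(Y)-c\,C(Y)=\vartheta\,G(Y)-\int_0^\infty\frac{d\tau}{\tau}\,\cL(Y,\tau).
\label{ident}
\end{equation}
At $\vartheta=0$ the right side is not positive. This is the upper bound in
(\ref{main}). For the lower bound we use (\ref{L}), then (\ref{G}) with
$d=a+2$, and then (\ref{theta}),
\begin{equation}
\int_0^\infty\frac{d\tau}{\tau}\,\cL\le
\gamma_0\int_0^1d\alpha\,p(\alpha)\bigl[G(Y)-G(Y-u)\bigr]\le\theta\,G(Y).
\end{equation}
So at $\vartheta=\theta$ the right side of (\ref{ident}) is not negative.
This completes the derivation.

The kernel $\tau^mK$ again has the form (\ref{scal}), with $a\to a+m$ and
$f\to s^mf$. Hence (\ref{main}) also relates each higher moment of $t_p$ to
the integral of the preceding one. In the leading logarithmic limit all
moments are fixed by $D$ and soft constants.

\subsection{Energy dependence}

The function $C$ is itself of the type $G$, with $I=\tau\tilde K$ and
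$d=a+2$. By (\ref{G}), $C(Y)/Y^{a+2+\eta}$ does not increase, so
$Y\cD\le(a+2+\eta)C$. Inserting this in (\ref{main}) we find
\begin{equation}
\bar t_p\ \ge\ 2\nu\,\bar s_\theta\,\frac{a+2-\theta}{a+2+\eta}\,\ln\frac1z\,.
\label{lower}
\end{equation}
The hard scale enters through $\eta$, which grows as $\ln\ln Q^2$ for a
running coupling. The factor $1/Q^2$ of Eq.~(\ref{old}) is absent.

For Berger's end-point kernel,
$\bar s_\theta=2(1-\theta)/[(2-\theta)\lambda^2]$. In this case $\hat K$ does
not increase with $\tau$ and vanishes beyond $2Y/\lambda^2$, which gives
also $\bar t_p\le2\nu Y/\lambda^2$. Table~\ref{tab} lists these two limits.
At $\nu=Q=100\GeV$ and fixed coupling, the exact mean exceeds the largest
time allowed by the mean loss more than twenty times. In every row the two
sides of the sum rule (\ref{main}) differ by less than a factor of two.

\begin{table}[htb]
\centering
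\begin{tabular}{cccccc}
\hline
$\nu$ (GeV)&$Q^2$ (GeV$^2$)&$\eta$&$\theta$&$\bar t_p$ (fm)&$t_*$ (fm)\\
\hline
12&3&0.31&0.45&1.8 -- 3.5&---\\
10&$10^2$&0.90&0.47&1.2 -- 2.9&---\\
100&$10^4$&1.68&0.50&10 -- 29&0.43\\
1000&$10^6$&2.47&0.53&83 -- 290&0.043\\
\hline
\end{tabular}
\caption{Bounds on the mean production time at $z=0.7$ for Berger's
end-point kernel, with $\lambda=0.7\GeV$ and $\alpha_s=0.4$. The same
intervals hold for any running coupling below $0.4$. The last column is the
mean-loss limit (\ref{ceiling}), derived for fixed coupling and $\eta>1$.}
\label{tab}
\end{table}

The first row corresponds to HERMES. With these parameters the mean length
is below the radius of a heavy nucleus, in accord with \cite{knph,gk}. It is
short because of the soft scale $\lambda$. A string with
$\kappa=1\GeV/\!\fm$ would reduce $\bar s_0$ by a further factor of $3.1$,
the same at all energies.

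The condition $\theta<1$ is mild. In all rows of the table it holds up to
$z=0.98$. At $z=0.7$ it holds up to $\eta=90$, which means
$Q/\lambda>10^{100}$ even for a fixed coupling.

\subsection{$Q^2$ dependence}

If $D\propto(1-z)^{b(Q^2)}$, the leading logarithmic sum rule becomes
\begin{equation}
\bar t_p=2(a+2)\,\bar s_0\;\frac{\nu\,(1-z)}{z\,[1+b(Q^2)]}\,.
\end{equation}
The production time vanishes at $z\to1$, as it does in the string model
\cite{kn,bg}. It decreases with $Q^2$ only as fast as the fragmentation
function steepens. At the end point $b=a+1+\eta$. With the parameters of
Table~\ref{tab} this gives a reduction by $11\%$ between $Q^2=1$ and
$10\GeV^2$, to be compared with a factor of ten in Eq.~(\ref{old}).

The difference can be tested by nuclear $p_T$ broadening, which is sensitive
to the path traveled by the quark \cite{knph}. It was expected to fall with
$Q^2$ \cite{kns}, while HERMES found that it rises \cite{hermes}. The sum
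rule removes the reason for a steep fall, although it does not explain a
rise.

\section{Nuclear attenuation}

\subsection{How much room is there for absorption?}

Here the kernel is arbitrary and no end-point approximation is made. Put
$\theta'=\theta(\eta)$ and assume $\theta'<1$. Apply (\ref{master}) to
$I=\Theta(y)$, for which $\hat I=F_\tau(Y)$. Eqs.~(\ref{L}), (\ref{F}) and
(\ref{theta}) give $\tau\partial_\tau F_\tau(Y)\ge-\theta'F_\tau(Y)$. Thus
$\tau^{\theta'}F_\tau(Y)$ does not decrease with time.

Let $K^+(\tau)$ be the supremum of $K$ over $0\le y\le Y$, and $K^-(\tau)$
its infimum over $Y/2\le y\le Y$. From (\ref{hat}) and (\ref{F}),
\begin{equation}
2^{-\eta}K^-(\tau)F_\tau(Y)\le\hat K(Y,\tau)\le K^+(\tau)F_\tau(Y).
\label{env}
\end{equation}
Now set $\tau_L=L/2\nu$. The function $F_\tau(Y)$ lies below
$(\tau_L/\tau)^{\theta'}F_{\tau_L}(Y)$ before $\tau_L$, and above it
afterwards. We use the upper estimate for the early yield, and bound $\cD$
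from below by the late yield. The fraction of pre-hadrons made within the
length $L$ is then at most
\begin{equation}
\varepsilon(L)=2^\eta\,
\frac{\int_0^{\tau_L}d\tau\,\tau^{-\theta'}K^+(\tau)}
{\int_{\tau_L}^\infty d\tau\,\tau^{-\theta'}K^-(\tau)}\,.
\label{eps}
\end{equation}
For a bounded kernel with $K^-\not\equiv0$, this is of order
$2^\eta(L/\nu)^{1-\theta'}$ at high energy. The statement covers both
Eq.~(\ref{berger}) and the full kernel of \cite{knph} at $z>1/2$.

In a medium the quark suffers an additional logarithmic loss $Z(t)\ge0$,
which we take to be independent of $X$ and nondecreasing in $t$. The
pre-hadron survives with a probability $0\le Tr\le1$. The nuclear ratio is
\begin{equation}
R_A=\frac1{\cD(Y)}\int_0^\infty d\tau\,
\bigl\la K\bigl(Y-X(\tau)-Z(t),\tau\bigr)\,Tr\bigr\ra ,
\end{equation}
where the average includes the position of the hard collision. Let
$R_{loss}$ be the same ratio with $Tr=1$. If $L$ is the longest path in the
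medium, the two integrands differ only at $\tau<\tau_L$. There both lie
between zero and $K^+F_\tau(Y)$. Hence
\begin{equation}
0\le R_{loss}-R_A\le\varepsilon(L).
\label{abs}
\end{equation}
This holds for any size and cross section of the pre-hadron, and for any
amount of induced radiation. Color transparency is not needed to make
absorption fade with energy.

\subsection{Induced gluon radiation}

Fluctuations of the induced loss can be controlled in the same way. Take a
kernel (\ref{scal}) which is nondecreasing in $y$, as are the examples of
Sec.~\ref{last}. Replacing $Z(t)$ by its final value $Z$ can only lower the
yield. Eq.~(\ref{G}) with $I=\tau K$ and $d=a+1$ then gives
$R_{loss}\ge\la(1-Z/Y)_+^{a+1+\eta}\ra$.

Write $Z=-\ln(1-\delta)$, so that $\Delta E_{ind}=\nu\la\delta\ra$ is the
mean induced loss. By convexity, $Z/Y\le\delta/(1-z)$ for $\delta\le1-z$.
Jensen's inequality now yields
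\begin{equation}
R_A\ \ge\ \Bigl[1-\frac{\Delta E_{ind}}{(1-z)\nu}\Bigr]_+^{a+1+\eta}
-\varepsilon(L),
\end{equation}
whatever the distribution of the induced loss. Within the model, a ratio
below the first term can be explained only by absorption.

\section{Heavy ion collisions: does the production length contract?}

At high $p_T$ the fraction $z$ is not measured. Let the parton spectrum fall
as $d\sigma/d\nu\propto\nu^{-n}$ with $n\ge2$, and choose $Q=p_T$. Hadrons of
given $p_T=z\nu$ are then weighted with $z^{n-1}$. By (\ref{mom}), their
distribution in $\tau$ is proportional to $K_n(\tau)M_n(\tau)$. From
(\ref{M}) and (\ref{two}),
\begin{equation}
0\le-\tau\partial_\tau\ln M_n\le\theta_n\equiv\gamma_0\Gamma_n .
\label{slope}
\end{equation}
So $M_n$ does not increase with time, and $\tau^{\theta_n}M_n$ does not
decrease.

Multiplying a distribution by a nondecreasing weight shifts it towards
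larger values, and a nonincreasing weight does the opposite. For any bounded
kernel and $\theta_n<1$ it follows that
\begin{equation}
\frac{\int d\tau\,\tau^{1-\theta_n}K_n}{\int d\tau\,\tau^{-\theta_n}K_n}
\ \le\ \Bigl\la\frac{t_p}{2\nu}\Bigr\ra\ \le\
\frac{\int d\tau\,\tau K_n}{\int d\tau\,K_n}\,.
\label{incl}
\end{equation}
Since $\nu\ge p_T$, the same comparison bounds the probability of early
production,
\begin{equation}
P(t_p<L)\le\frac{\int_0^{L/2p_T}d\tau\,\tau^{-\theta_n}K_n}
{\int_0^\infty d\tau\,\tau^{-\theta_n}K_n}\,.
\label{early}
\end{equation}
These bounds do not contain $\eta$. They hold at every $p_T$, for a fixed or
a running coupling.

For Berger's kernel (\ref{berger}), without the end-point approximation,
\begin{equation}
\int_0^\infty d\tau\,\tau^jK_n=
\frac{2^j\,B(n+j,3+j)}{(1+j)\,\lambda^{2+2j}}\,,\qquad
K_n(\tau)\le\tfrac12B(n-1,2),
\end{equation}
where $B$ is the beta function. The left side of (\ref{incl}) becomes
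\begin{equation}
\frac{2}{\lambda^2}\;\frac{1-\theta_n}{2-\theta_n}\;
\frac{(n-\theta_n)(3-\theta_n)}{(n+3-2\theta_n)(n+4-2\theta_n)}\,,
\end{equation}
and the right side is the same expression at $\theta_n=0$. For $n=6$ and
$\alpha_s\le0.4$ we have $\theta_n=0.287$, and
\begin{equation}
0.162\le\lambda^2\la t_p/2\nu\ra\le0.200 .
\end{equation}
Vacuum radiation thus reduces the mean of $t_p/\nu$ by less than $19\%$,
however hard the collision is. With $\lambda=0.7\GeV$ and no string loss,
\begin{equation}
\la l_p\ra\ge0.13\fm\times\frac{p_T}{1\GeV}\,,\qquad\quad
P(t_p<L)\le3.5\,\Bigl(\frac{\lambda^2L}{4p_T}\Bigr)^{0.71}.
\end{equation}
At $p_T=100\GeV$ no more than $30\%$ of the pre-hadrons are made within
$5\fm$. In this example absorption alone cannot bring the nuclear ratio
below $0.7$ in a medium of that size. A string loss changes the kernel and
these numbers, but (\ref{incl}) and the linear growth with $p_T$ remain.

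The inequality (\ref{slope}) uses only the upper limit on the emission rate
per unit $\ln t$. It therefore survives if the coherence times of the gluons
are computed with the degraded quark energy. In \cite{lag,knps} the gluon
energy includes the term $k^2/4\alpha\nu$. With the cut $\alpha>k/2\nu$ of
\cite{lag} this at most doubles each loss. For moments at fixed $\nu$,
Eq.~(\ref{incl}) then holds with the exponent
\begin{equation}
\gamma_0\int_0^1\frac{d\alpha}{\alpha}\bigl[1-(1-2\alpha)_+^{n-1}\bigr]
=\gamma_0\,(H_{n-1}+\ln2),
\end{equation}
which equals $0.51$ at $n=6$.

The lower bound also extends to gluon jets and to the whole cascade. Let
$M^{i}_n(\tau)$ be the $n$-th moment of the number density of partons of
type $i$. Transitions from other types only increase it. The diagonal loss
rate has a nonnegative integrand for $n\ge2$, so it is bounded by the
diagonal DGLAP anomalous dimension $\theta^i_n$ at the largest coupling.
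Hence $\tau^{\theta^i_n}M^i_n$ does not decrease. The lower bound in
(\ref{incl}), and also (\ref{early}), then hold for the hadrons made by each
parton type, with its own kernel. For quarks $\theta_n^q=\theta_n$. For
gluons at $n=6$, with three flavors, $\theta^g_n=0.63$.

\section{Conclusions and discussion}

We have solved the gluon bremsstrahlung model of leading hadron production
with energy conserved in every event. The main points are the following.

\begin{itemize}
\item
The production time distribution is given by Eqs.~(\ref{M}) and (\ref{mom}).
It obeys DGLAP evolution at fixed time. The mean-loss approximation violates
this evolution, and at $\eta>1$ it turns the fragmentation function into a
power correction.

\item
The mean production time of a leading hadron follows from the vacuum
fragmentation function and one soft constant, with corrections bounded by
Eq.~(\ref{main}). This replaces the law $l_p\propto\nu/Q^2$.

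\item
The contraction of $l_p$ with $p_T$ is a consequence of the averaging. A
leading hadron selects events which have radiated little, and these events
have no need to end early. The production length grows almost linearly with
energy, even when $Q=\nu$.

\item
Production inside the nucleus at HERMES energies is compatible with the
exact solution. At higher energies the share of absorption is limited by
Eqs.~(\ref{abs}) and (\ref{early}).

\item
These are results about the probabilistic model. Like
\cite{knph,lag,gk,knps}, we neglect interference between different production
times, which was studied at the Born level in \cite{qm}. The sum rule
assumes the end-point form of the kernel and $\theta<1$. The latter requires
a coupling which stays finite in the infrared, and it excludes the immediate
vicinity of $z=1$. The soft constant $\bar s_0$ is model dependent, and we
have not refitted it to data.
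\end{itemize}

\end{document}
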